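\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\hwl}{H^0(w,\lambda)}

\begin{document}

\title{A formula for the support varieties of Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The support varieties of the induced modules for a simple algebraic group were
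determined in \cite{NPV, UGA}. Parshall asked for the corresponding result for
Demazure modules over the first Frobenius kernel of a Borel subgroup. We give a
closed formula that holds in all types and for all Weyl group elements $w$,
provided that $p\geq h$ and the highest weight avoids certain strips of width
$h-1$ lying just above the walls. The formula involves only the descents of $w$,
the Bruhat interval below $w$, and the walls containing the weight. We also show
that the strips cannot be made narrower than $h-2$ in type $A$, and that inside
them the problem contains that of deciding which line bundles on a Schubert
variety have no cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a simple, simply connected algebraic group over an
algebraically closed field $k$ of characteristic $p>0$, with Borel subgroup $B$,
Weyl group $W$ and Coxeter number $h$. For $w\in W$ and a dominant weight
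$\lambda$, the Demazure module $\hwl$ is the space of sections of the line bundle
$\LL(\lambda)$ over the Schubert variety $X(w)$. Its support variety
$\V_{B_1}(\hwl)$ over the first Frobenius kernel is a closed $B$-stable cone in
the Lie algebra $\uu$ of the unipotent radical of $B$.

If $w$ is the longest element, then $\hwl$ is the induced $G$-module
$H^0(\lambda)$. Nakano, Parshall and Vella \cite{NPV} proved Jantzen's conjecture
that, for good $p$, its $G_1$-support is the closure of the Richardson orbit
attached to the root system
\[
\Phi_{\lambda,p}=\{\beta\in\Phi \mid (\lambda+\rho,\beta^\vee)\in p\mathbb Z\}.
\]
Bad primes were treated in \cite{UGA}. Parshall then asked for the support
varieties of all Demazure modules (see \cite[\S1.2]{JN}). Jones and Nakano
\cite{JN} solved this problem in types $A_1$ and $A_2$. In general type they
handled $p$-regular weights, longest elements of parabolic subgroups, and
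Demazure modules equal to $H^0(\lambda)$. The proof in \cite{NPV} finishes by
comparing the dimension of the support with that of an irreducible upper bound.
No such comparison suffices for Demazure modules, whose supports are often
reducible.

\subsection{} We take $B$ to correspond to the negative roots. Let
$I(w)=\{\alpha\in\Delta\mid ws_\alpha<w\}$ be the set of right descents of $w$.
Call a dominant weight $\lambda$ \emph{$w$-admissible} if
\begin{equation}\label{eq:adm}
(\lambda+\rho,\beta^\vee)\not\equiv 1,2,\dots,h-1 \pmod p
\quad\text{for all }\beta\in\Phi^+\setminus\Phi_{I(w)} .
\end{equation}
Thus $\lambda$ may lie on any number of walls, and arbitrarily close below them,
but not just above one. For $p\geq h$ the Steinberg weight is admissible for
every $w$, and every dominant weight is admissible for the longest element. In
each facet the proportion of admissible weights tends to $1$ as $p$ grows.

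For $J\subseteq\Delta$ let $\uu_J$ be the nilradical of the corresponding
parabolic subalgebra, and put
\[
\Y_J(w)=\uu\cap\bigl(\overline{BwB}\cdot\uu_J\bigr)
=\bigcup_{v\leq w}B\cdot(\uu\cap v\uu_J).
\]

\begin{thm}\label{thm:main}
Let $p\geq h$, let $w\in W$ and $I=I(w)$, and let $\lambda$ be $w$-admissible.
Choose $J\subseteq I$ so that $\Phi_J$ is $W_I$-conjugate to
$\Phi_{\lambda,p}\cap\Phi_I$. Then
\[
\V_{B_1}(\hwl)=\Y_J(w).
\]
Every irreducible component of this variety has dimension $|\Phi^+|-|\Phi_J^+|$.
\end{thm}

The theorem does not cover all weights, and some restriction like \eqref{eq:adm}
is necessary. In type $A$ the formula fails if any of the residues $1,\dots,h-2$
is allowed (Example~\ref{ex:sharp}). The next result explains the failure.

\begin{thm}\label{thm:strip}
Let $p\geq h$, $w\in W$, and let $\lambda=\lambda_0+p\nu$ be dominant, where
$\lambda_0$ and $\nu$ are arbitrary weights.
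\begin{enumerate}
\item[(a)] If $H^i(X(w),\LL(\lambda_0))=0$ for all $i$, then
$\V_{B_1}(\hwl)\neq\uu$.
\item[(b)] If $H^i(X(w),\LL(\lambda_0))\neq0$ for some $i$, and
$|(\lambda_0,\beta^\vee)|\leq p-h$ for all $\beta\in\Phi$, then
$\V_{B_1}(\hwl)=\uu$.
\end{enumerate}
\end{thm}

A formula for all weights would therefore decide, in large characteristic, which
line bundles on Schubert varieties have no cohomology. We do not determine the
proper supports that occur inside the strips, and we do not treat $p<h$.

\subsection{} The inclusion of the support in $\Y_J(w)$ follows from \cite{NPV},
applied to a Levi subgroup. The work lies in the opposite inclusion. Dimensions
of support varieties have been bounded below by the order of vanishing of a
generic dimension at a root of unity in \cite{Os, NPV, DNP, Har}. We use the full
character instead. Its leading terms are combinations of the multidegrees of the
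top-dimensional components of the support, and these tell the components apart by
the theory of Joseph \cite{Jo} and Hotta \cite{Ho}. The difficulty is
cancellation in Demazure's character formula. We overcome it by showing that each
torus fixed point of $X(w)$ contributes a monomial which no other fixed point
contributes, apart from the coincidences forced by the descents of $w$
(Proposition~\ref{prop:key}).

Section 2 proves this statement about Schubert varieties. Section 3 contains the
upper bound and the passage from characters to multidegrees. In Section 4 we
study the components of $\Y_J(w)$. Theorem~\ref{thm:main} is proved in Section 5,
and Theorem~\ref{thm:strip} in Section 6.

\section{Schubert Varieties}

\subsection{Notation} We follow \cite{Jan}. Let $B=TU$ with $T$ a maximal torus,
let $X(T)$ be the weight lattice, and let $\mathbb E=X(T)\otimes\mathbb R$. The
roots, positive roots and simple roots are $\Phi$, $\Phi^+$ and $\Delta$. The
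weights of $\uu=\operatorname{Lie}U$ are the negative roots, and $U^+$ is the
opposite unipotent group. For $J\subseteq\Delta$ we have the parabolic subgroup
$P_J\supseteq B$, the root system $\Phi_J$, the Weyl group $W_J$, and the set
$W^J$ of minimal representatives of $W/W_J$. We write $P_\alpha$ and $\uu_\alpha$
when $J=\{\alpha\}$. For a root subsystem $\Psi$ with Weyl group $W(\Psi)$, put
$\Psi^+=\Psi\cap\Phi^+$ and $\delta_\Psi=\prod_{\beta\in\Psi^+}\beta$. We
abbreviate $\delta_{\Phi_J}$ to $\delta_J$.

If $I=I(w)$, then $\overline{BwB}$ is stable under right multiplication by $P_I$,
so the set $\{v\mid v\leq w\}$ is a union of cosets $vW_I$. If $p$ is good, in
particular if $p\geq h$, then $\Phi_{\lambda,p}\cap\Phi_I$ is $W_I$-conjugate to
some $\Phi_J$ with $J\subseteq I$ (see \cite[\S6.2]{NPV}).

Set
\[
\Pi=\{\eta\in\mathbb E\mid |(\eta,\beta^\vee)|\leq h-1\text{ for all }\beta\in\Phi\}.
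\]
This set is $W$-stable. It contains $\rho-\sigma$ whenever $\sigma$ is a sum of
distinct positive roots, since these weights lie in the convex hull of $W\rho$.

\subsection{The fixed point formula} For $\alpha\in\Delta$ let
$D_\alpha f=(f-e^{-\alpha}s_\alpha f)/(1-e^{-\alpha})$, and let $D_w$ be the
product of these operators along a reduced word for $w$. If $\lambda$ is
dominant, then $\LL(\lambda)$ has no higher cohomology on $X(w)$ and
$\ch\hwl=D_we^\lambda$ \cite[II.14.15, II.14.18]{Jan}. Following Kostant and
Kumar \cite{KK}, write $D_w=\sum_{v\leq w}c_{w,v}\,v$ with coefficients in the
fraction field of $\mathbb Z[X(T)]$, and put $c_{w,v}=0$ if $v\not\leq w$.

These coefficients depend only on the root system. Over $\mathbb C$, $c_{w,v}$ is
the character of the coordinate ring of $X(w)\cap\Omega_v$, where
$\Omega_v=\dot vU^+B/B$ \cite[Theorem 2.2]{Ku}. In particular $c_{w,v}\neq0$ for
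$v\leq w$. Define
\[
K_{w,v}=c_{w,v}\prod_{\beta\in\Phi^+}(1-e^{-v\beta}).
\]
The product here equals $(-1)^{\ell(v)}e^{\rho-v\rho}\prod_{\beta>0}(1-e^{-\beta})$.
Hence
\begin{equation}\label{eq:char}
\ch\hwl\cdot\prod_{\beta\in\Phi^+}(1-e^{\beta})
=(-1)^{|\Phi^+|}\sum_{v\leq w}(-1)^{\ell(v)}K_{w,v}\,e^{\rho+v(\lambda+\rho)} .
\end{equation}

\begin{lem}\label{lem:rec}
Let $v,w\in W$, $\alpha\in\Delta$ and $s=s_\alpha$.
\begin{enumerate}
\item[(a)] If $ws<w$, then $K_{w,vs}=K_{w,v}$.
\item[(b)] If $ws>w$, then $K_{w,vs}=e^{v\alpha}K_{w,v}+(1-e^{v\alpha})K_{ws,v}$.
\item[(c)] $K_{w,v}\in\mathbb Z[X(T)]$, and $\rho+\gamma\in\Pi$ whenever
$e^\gamma$ occurs in $K_{w,v}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w'$ be the longer of $w$ and $ws$, so that $D_wD_\alpha=D_{w'}$. Comparing
coefficients of $v$ gives $(1-e^{-v\alpha})c_{w',v}=c_{w,v}+c_{w,vs}$, that is,
\[
(1-e^{-v\alpha})K_{w',v}=K_{w,v}-e^{-v\alpha}K_{w,vs}.
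\]
This proves (a) and (b). For the longest element $w_0$, the value $K_{w,w_0}$ is
$1$ if $w=w_0$ and $0$ otherwise. Apply (a) and (b) along a reduced word for
$w_0v$. The roots that appear in (b) are distinct and negative, so $K_{w,v}$ is
an integer combination of terms $e^\gamma$ with $\gamma$ a sum of distinct
negative roots.
\end{proof}

\subsection{Leading terms} Call a linear form $\xi$ on $\mathbb E$ \emph{generic}
if it is injective on $X(T)$. For $f\in\mathbb Z[X(T)]$ let $\deg_\xi f$ be the
largest value of $\xi$ on a weight occurring in $f$, with $\deg_\xi0=-\infty$.
Extend $\deg_\xi$ to fractions by additivity.

\begin{lem}\label{lem:mono}
Let $\alpha\in\Delta$, $s=s_\alpha$ and $v\leq w<ws$. If $\xi$ is generic and
negative on $v\Phi^+$, then $\deg_\xi K_{ws,v}<\deg_\xi K_{w,v}$.
\end{lem}

\begin{proof}
We may work over $\mathbb C$. Let $\varphi:G/B\to G/P_\alpha$ be the projection
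and $Y=\varphi(X(w))$. Then $X(w)\to Y$ is birational and
$X(ws)=\varphi^{-1}(Y)$. Let $A$ and $A'$ be the coordinate rings of
$X(w)\cap\Omega_v$ and $Y\cap\varphi(\Omega_v)$. We have
$\Omega_v\cong\varphi(\Omega_v)\times\mathbb A^1$, where the coordinate on
$\mathbb A^1$ has weight $-v\alpha$. Thus
\[
c_{w,v}=\ch A,\qquad c_{ws,v}=\ch A'/(1-e^{-v\alpha}).
\]
Since $\xi(-v\alpha)>0$, it is enough to show that
$\deg_\xi\ch A'\leq\deg_\xi\ch A$.

Schubert varieties are Cohen--Macaulay with rational singularities
\cite[\S3.4]{BK}, and $\xi$ is positive on the nonzero weights of $A$ and $A'$.
By Stanley's reciprocity theorem \cite{St}, the character of the canonical module
$\omega_A$ is obtained from $(-1)^{\dim A}\ch A$ by substituting
$e^\eta\mapsto e^{-\eta}$. So $-\deg_\xi\ch A$ is the least value of $\xi$ on a
weight of $\omega_A$, and similarly for $A'$.

A resolution of $X(w)$ is also a resolution of $Y$. On either variety, the
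sections of the canonical sheaf over an open set are the rational top forms that
are regular on its preimage in the resolution. As $\varphi$ maps
$X(w)\cap\Omega_v$ into $Y\cap\varphi(\Omega_v)$, we obtain a $T$-equivariant
inclusion $\omega_{A'}\subseteq\omega_A$. The required inequality follows.
\end{proof}

\begin{prop}\label{prop:key}
Let $v\leq w$, and let $\xi$ be generic and negative on $v\Phi^+$. Then
$K_{w,vy}=K_{w,v}$ for $y\in W_{I(w)}$, and
\[
\deg_\xi K_{w,vy}<\deg_\xi K_{w,v}\qquad\text{for }y\notin W_{I(w)} .
\]
\end{prop}

\begin{proof}
The first assertion is Lemma~\ref{lem:rec}(a). We prove the second by induction
on $\ell(y)$, for all $w\geq v$ at once. Write $y=y's$ with $s=s_\alpha$ and
$y'\alpha>0$. If $ws<w$, then $y'\notin W_{I(w)}$ and $K_{w,vy}=K_{w,vy'}$, so
the inductive hypothesis applies. If $ws>w$, put $\beta=vy'\alpha$. Then
$\xi(\beta)<0$ and
\[
K_{w,vy}=e^\beta K_{w,vy'}+(1-e^\beta)K_{ws,vy'} .
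\]
By induction the first summand has degree at most $\xi(\beta)+\deg_\xi K_{w,v}$,
and the second has degree at most $\deg_\xi K_{ws,v}$. Both bounds are less than
$\deg_\xi K_{w,v}$, the latter by Lemma~\ref{lem:mono}.
\end{proof}

\section{Support Varieties over $B_1$}

\subsection{}\label{ss:supp} Let $M$ be a finite-dimensional $B$-module. We use
the following results of Friedlander and Parshall \cite{FP1, FP2}. The variety
$\V_{B_1}(M)$ consists of $0$ together with those $x\in\uu$ with $x^{[p]}=0$ for
which $M$ is not free over $k[x]/(x^p)$. The same description holds for parabolic
subgroups. There is a $T$-equivariant homomorphism
\[
R:=S^\bullet(\uu^*)^{(1)}\longrightarrow H^{2\bullet}(U_1,k),
\]
and $H^\bullet(U_1,M)$ is a finitely generated $R$-module whose support is the
Frobenius twist of $\V_{B_1}(M)$. If $p\geq h$, then $x^{[p]}=0$ for all
$x\in\uu$, so this homomorphism is injective.

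\subsection{Localization} Fix $0\neq x\in\uu$ with $x^{[p]}=0$. The Tate
cohomology $\hat H^j(x,M)$ of a $k[x]/(x^p)$-module $M$ is
$\ker x/\operatorname{im}x^{p-1}$ for even $j$ and
$\ker x^{p-1}/\operatorname{im}x$ for odd $j$. It vanishes for all $j$ exactly
when $M$ is free. We use the same notation for the hypercohomology of a bounded
complex.

Let $P\supseteq B$ be parabolic, $Y\subseteq G/P$ a Schubert variety, $N$ a
finite-dimensional $P$-module, and $\F=\LL(N)|_Y$. The action of $x$ on $\F$ is
linear over the sheaf $\mathcal O_Y^p$ of $p$th powers. So its Tate cohomology
sheaves $\hat{\mathcal H}^j(x,\F)$ are coherent over $\mathcal O_Y^p$. The
\v Cech complex of a finite affine cover gives a spectral sequence
\begin{equation}\label{eq:ss}
H^i\bigl(Y,\hat{\mathcal H}^j(x,\F)\bigr)\Longrightarrow
\hat H^{i+j}\bigl(x,R\Gamma(Y,\F)\bigr).
\end{equation}

\begin{lem}\label{lem:loc}
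If some $\hat{\mathcal H}^j(x,\F)$ has nonzero stalk at $z=gP$, then
$g^{-1}x\in\operatorname{Lie}P$ and $g^{-1}x\in\V_{P_1}(N)$.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{Y,z}$. If
$g^{-1}x\notin\operatorname{Lie}P$, then the vector field $x$ does not vanish at
$z$, so $xf$ is a unit for some $f\in\mathfrak m$. Then $u=x^{p-1}(f^{p-1})$ is a
unit killed by $x$, and $f_1=f^{p-1}/u$ satisfies $x^{p-1}(f_1)=1$. As operators
on $\F_z$,
\[
1=(\operatorname{ad}x)^{p-1}(f_1)=\sum_{i=0}^{p-1}x^if_1x^{p-1-i}.
\]
This identity shows that the Tate cohomology of $\F_z$ vanishes.

Now suppose that $g^{-1}x\in\operatorname{Lie}P$ and that $N$ is free over it.
Then $x$ preserves $\mathfrak m$, and each
$\mathfrak m^i\F_z/\mathfrak m^{i+1}\F_z\cong(\mathfrak m^i/\mathfrak m^{i+1})\otimes gN$
is free over $k[x]/(x^p)$. The completion of $\F_z$ is therefore a product of
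free modules and has no Tate cohomology. Completion is exact and faithful on
finitely generated $\mathcal O_{Y,z}^p$-modules, so the same holds for $\F_z$.
\end{proof}

\subsection{The upper bound} The next result needs no admissibility. It can also
be deduced from the induction theorems \cite[Theorem 5.4.1]{NPV} and
\cite[Theorem 3.3.1]{JN}.

\begin{prop}\label{prop:upper}
Let $p$ be good, $\lambda$ dominant and $I=I(w)$. If $J\subseteq I$ and $\Phi_J$
is $W_I$-conjugate to $\Phi_{\lambda,p}\cap\Phi_I$, then
$\V_{B_1}(\hwl)\subseteq\Y_J(w)$.
\end{prop}

\begin{proof}
Let $N=\ind_B^{P_I}\lambda$. By \cite[Theorem 6.2.1]{NPV} for the Levi subgroup,
$\V_{(P_I)_1}(N)\subseteq P_I\cdot\uu_J$; see \cite[Corollary 5.2.2]{JN}. The
variety $X(w)$ is the full preimage of a Schubert variety $Y\subseteq G/P_I$. By
Kempf's vanishing theorem,
\[
R\Gamma(Y,\LL(N))\cong R\Gamma(X(w),\LL(\lambda))\cong\hwl .
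\]
Let $x\neq0$ lie in $\V_{B_1}(\hwl)$. By \eqref{eq:ss} and Lemma~\ref{lem:loc},
there is $g\in\overline{BwB}$ with $g^{-1}x\in P_I\cdot\uu_J$. Hence
$x\in\overline{BwB}\cdot\uu_J$.
\end{proof}

\subsection{Multidegrees} Let $\mathcal S$ be the symmetric algebra of
$X(T)\otimes\mathbb Q$. Expand elements of $\mathbb Z[X(T)]$ as power series by
$e^\eta=\sum\eta^n/n!$, and let $[f]_m\in\mathcal S$ be the term of degree $m$ in
$f$. If $Z\subseteq\uu$ is closed, irreducible and $T$-stable of codimension $m$,
then $\ch k[Z]\cdot\prod_{\beta>0}(1-e^\beta)$ has no terms of degree less than
$m$. Its term $q_Z$ of degree $m$ is the \emph{multidegree} of $Z$
\cite[Chapter 8]{MS}. For example, $q_{\uu_J}=\pm\delta_J$.

For a finite-dimensional $B$-module $M$ write
\[
\ch M\cdot\prod_{\beta\in\Phi^+}(1-e^\beta)=\sum_{c\in X(T)/p\mathbb Z\Phi}\kappa_c(M),
\]
where $\kappa_c(M)$ collects the terms whose weights lie in the coset $c$.

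\begin{prop}\label{prop:mdeg}
Suppose that $\V_{B_1}(M)$ has codimension at least $m$ in $\uu$. Then each
$[\kappa_c(M)]_m$ is a linear combination of the $q_Z$, where $Z$ runs over the
components of $\V_{B_1}(M)$ of codimension $m$.
\end{prop}

\begin{proof}
Each weight occurs in only finitely many terms of the normalized Hochschild
complex of $U_1$ with coefficients in $M$. Taking Euler characteristics gives
\[
\sum_i(-1)^i\ch H^i(U_1,M)=\frac{\ch M}{\ch k[U_1]}
=\ch M\cdot\prod_{\beta>0}\frac{1-e^\beta}{1-e^{p\beta}} .
\]
Let $H_c^{\rm ev}$ and $H_c^{\rm odd}$ be the sums of the weight spaces with
weights in $c$ in the even and odd cohomology. They are finitely generated
$R$-modules, since the weights of $R$ lie in $p\mathbb Z\Phi$, and
\[
\kappa_c(M)=(\ch H_c^{\rm ev}-\ch H_c^{\rm odd})\prod_{\beta>0}(1-e^{p\beta}).
\]
Each of them has a finite filtration with factors $k[Z]^{(1)}\otimes\eta$, where
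$\eta\in X(T)$ and $Z\subseteq\V_{B_1}(M)$ is closed, irreducible and $T$-stable.
Such a factor contributes $\pm p^mq_Z$ in degree $m$ if $Z$ has codimension $m$,
and contributes nothing if the codimension is larger.
\end{proof}

\section{Orbital Varieties}

\subsection{} Fix $J\subseteq\Delta$, and put $P=P_J$, $d=\dim\uu_J$ and
$\Y=\uu\cap G\cdot\uu_J$. This section proves the following.

\begin{prop}\label{prop:orb}
\begin{enumerate}
\item[(a)] For every $w\in W$, the closed set $\Y_J(w)$ has pure dimension $d$.
In particular this holds for $\Y=\Y_J(w_0)$.
\item[(b)] The multidegrees of the components of $\Y$ are linearly independent.
\item[(c)] The multidegrees of the components of $\Y_J(w)$ span the same space as
the polynomials $v\delta_J$ with $v\leq w$.
\end{enumerate}
\end{prop}

In characteristic zero, (b) is part of the theory of Joseph \cite{Jo} and Hotta
\cite{Ho}. The operators below are theirs; see also \cite[\S5]{KZ}. We give a
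full proof because we need (a) and (c) as well, and in characteristic $p$.

\subsection{Equivariant multiplicities} Let
\[
\X=G\cdot\uu_J,\qquad \tilde\X=\{(x,gP)\mid x\in g\uu_J\}.
\]
The projection $\pi:\tilde\X\to\X$ is proper and surjective. Put
$\tilde\Y=\pi^{-1}(\Y)$. For $v\in W^J$, the part of $\tilde\Y$ over the cell
$B\dot vP/P$ is a vector bundle with fiber $\uu\cap v\uu_J$, so it has dimension
$d$. The closures $Y_v$ of these bundles are the components of $\tilde\Y$, and
$\Y_J(w)$ is the union of the $\pi(Y_v)$ with $v\in W^J$, $v\leq w$. In
particular $\Y_J(w)$ is closed and $\dim\Y=d$. Let $\tilde\ZZ$ and $\ZZ$ be the
$\mathbb Q$-vector spaces with bases the $d$-dimensional components of $\tilde\Y$
and of $\Y$. Push-forward of cycles is a surjection $\pi_*:\tilde\ZZ\to\ZZ$.

The $T$-fixed points of $\tilde\X$ are the $(0,\dot vP)$ with $v\in W^J$, and the
only one in $\X$ is $0$. We use the following facts on $T$-equivariant Chow
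groups \cite[\S2, \S4]{Br}. After tensoring with the fraction field of
$\mathcal S$, the classes of the fixed points form a basis. So a $T$-stable
subvariety $Y$ has a class $[Y]=\sum_z\epsilon_z(Y)[z]$. We write
$\epsilon(Y)=(\epsilon_z(Y))_z$.
\begin{enumerate}
\item[(E1)] $\epsilon_z(Y)=0$ if $z\notin Y$. If $z$ is a smooth point of $Y$
with nonzero tangent weights, then $\epsilon_z(Y)$ is the inverse of their
product.
\item[(E2)] For $Z\subseteq\Y$ one has $\epsilon_0(Z)=q_Z/\prod_{\beta>0}(-\beta)$.
\item[(E3)] If $f\neq0$ is a rational function on a $T$-variety $Y$ with
$f(ty)=\chi(t)f(y)$, then $[\dv f]=\chi\,[Y]$.
\end{enumerate}
The group $W$ acts on the fixed points and on $\mathcal S$, hence on the vectors
$\epsilon$, and $\epsilon(\dot vY)=v\,\epsilon(Y)$.

\subsection{The Weyl group action}\label{ss:hotta} Let $\alpha\in\Delta$, and let
$Y$ be a $d$-dimensional component of $\Y$ or of $\tilde\Y$. It is $B$-stable. We
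say that a set lies over a subspace of $\operatorname{Lie}G$ if its image in $\X$
is contained in that subspace. We define a cycle $\theta_\alpha[Y]$ in two cases.

Suppose that $Y$ lies over $\uu_\alpha$. Then so does the irreducible set
$P_\alpha Y$, and hence $P_\alpha Y=Y$. We put $\theta_\alpha[Y]=0$.

Suppose that $Y$ does not lie over $\uu_\alpha$. Note that
$\uu\cap g\uu=\uu_\alpha$ for $g\in P_\alpha\setminus B$. So $P_\alpha Y$ does
not lie over $\uu$, and the proper map $\phi:P_\alpha\times^BY\to P_\alpha Y$ is
generically finite. Let $f$ be the coordinate of the root space of $\alpha$,
regarded as a function on $P_\alpha Y$. Its zero set is the part of $P_\alpha Y$
lying over $\uu$. We put
\[
\theta_\alpha[Y]=\phi_*\dv(f\circ\phi)=\deg(\phi)\,\dv f .
\]
The zero set of $f$ has pure dimension $d$. It is the union of $Y$ and a set
lying over $\uu_\alpha$. Therefore
\begin{equation}\label{eq:hotta}
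\theta_\alpha[Y]=n[Y]+(\text{components lying over }\uu_\alpha),\qquad n>0 .
\end{equation}

This defines operators $\theta_\alpha$ on $\tilde\ZZ$ and $\ZZ$. They commute
with $\pi_*$. Indeed, the push-forward of a principal divisor along a proper
surjection is the divisor of the norm if the dimensions agree, and is zero
otherwise \cite[Proposition 1.4]{Fu}. Apply this to
$P_\alpha\times^BY\to P_\alpha\times^B\pi(Y)$.

\begin{lem}\label{lem:W}
The operators $1-\theta_\alpha$ define actions of $W$ on $\tilde\ZZ$ and $\ZZ$,
for which $\pi_*$ and $\epsilon$ are equivariant. For $w\in W$, the $[Y_v]$ with
$v\in W^J$, $v\leq w$ span the same subspace of $\tilde\ZZ$ as the $v[Y_e]$ with
$v\leq w$.
\end{lem}

\begin{proof}
In the second case above, consider the coordinate on
$P_\alpha/B\cong\mathbb P^1$ which vanishes at $B$ and has its pole at
$\dot s_\alpha B$. Its pullback to $P_\alpha\times^BY$ transforms under $T$ by
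$\alpha$, as does $f\circ\phi$. By (E3) their divisors have the same equivariant
class. Pushing forward gives
\[
\epsilon(\theta_\alpha[Y])=\epsilon(Y)-\epsilon(\dot s_\alpha Y).
\]
This also holds in the first case, where $\dot s_\alpha Y=Y$. Thus
$\epsilon\circ(1-\theta_\alpha)=s_\alpha\circ\epsilon$.

By (E1), for $u,v\in W^J$ the multiplicity of $Y_v$ at $(0,\dot uP)$ is zero
unless $u\leq v$, and is nonzero for $u=v$. So $\epsilon$ is injective on
$\tilde\ZZ$, and the $1-\theta_\alpha$ satisfy the relations of $W$ there. They
satisfy them on $\ZZ$ because $\pi_*$ is onto.

By the same triangularity, the $[Y_v]$ with $v\leq w$ span the space of all
cycles whose multiplicities vanish outside $\{(0,\dot vP)\mid v\leq w\}$. The
cycle $v[Y_e]$ has nonzero multiplicity only at $(0,\dot vP)$. So the $v[Y_e]$
with $v\leq w$ lie in this space, and they span it by a dimension count.
\end{proof}

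\subsection{Proof of Proposition~\ref{prop:orb}} (a) We have $\Y_J(e)=\uu_J$. We
claim that if $s=s_\alpha$ and $sw>w$, then
\[
\Y_J(sw)=\uu\cap P_\alpha\cdot\Y_J(w).
\]
The inclusion $\supseteq$ holds because
$P_\alpha\overline{BwB}=\overline{BswB}$. For the converse, let $v\leq sw$ with
$v\not\leq w$. Then $v'=sv$ satisfies $v'<v$ and $v'\leq w$. Since
$v'^{-1}\alpha>0$, the root $\alpha$ is not a weight of $v'\uu_J$. Hence
\[
s(\uu\cap v\uu_J)=s\uu\cap v'\uu_J\subseteq\uu\cap v'\uu_J\subseteq\Y_J(w),
\]
and the claim follows. By \S\ref{ss:hotta}, the set $\uu\cap P_\alpha Z$ has pure
dimension $d$ for each $d$-dimensional component $Z$ of $\Y$. Now use induction
on $\ell(w)$.

(b) By Lemma~\ref{lem:W}, the $W$-module $\ZZ$ is generated by the $W_J$-fixed
vector $\pi_*[Y_e]=[\uu_J]$. By \eqref{eq:hotta}, a vector fixed by $s_\alpha$
involves only components contained in $\uu_\alpha$, and these are
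$P_\alpha$-stable. So a $W_J$-fixed vector involves only $P_J$-stable components.
A $P_J$-stable subset of $\uu$ lies in $\uu_J$, and therefore
$\dim\ZZ^{W_J}=1$. Every nonzero direct summand of $\ZZ$ is generated by a
$W_J$-fixed vector, so $\ZZ$ is irreducible. The equivariant map $\epsilon_0$ is
nonzero on $\ZZ$, hence injective. Now apply (E2).

(c) By (a), the components of $\Y_J(w)$ span the same subspace of $\ZZ$ as the
$\pi_*[Y_v]$ with $v\in W^J$, $v\leq w$. By Lemma~\ref{lem:W} this is the span of
the $v[\uu_J]$ with $v\leq w$. Finally,
$\epsilon_0(v[\uu_J])=\pm v\delta_J/\delta_\Phi$. \qed

\section{Calculation of Support Varieties}

\subsection{Alcove geometry} Let $W_p=W\ltimes p\mathbb Z\Phi$ act on $\mathbb E$
in the ordinary way, without a shift by $\rho$. Admissibility enters only through
the next lemma.

\begin{lem}\label{lem:alcove}
Let $p\geq h$ and $I=I(w)\neq\Delta$. Let $\lambda$ be $w$-admissible and
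$\mu=\lambda+\rho$. There is a generic linear form $\xi_0$, negative on
$\Phi^+\setminus\Phi_I$, with the following property. If $z\in W_p$ and
$z(\mu+\Pi)$ meets $\mu+\Pi$, then either $z\mu=\mu$ or $\xi_0(z\mu-\mu)<0$.
\end{lem}

\begin{proof}
Let $A$ be the alcove containing $\mu-t\rho$ for small $t>0$. The affine roots
are the functions $(\,\cdot\,,\beta^\vee)-np$ with $\beta\in\Phi$ and
$n\in\mathbb Z$. Let $a_i=(\,\cdot\,,\beta_i^\vee)-n_ip$, for
$0\leq i\leq|\Delta|$, be the simple ones for $A$. Every affine root that is
positive on $A$ is a nonnegative integer combination of the $a_i$. The $\beta_i$
span $\mathbb E$. Up to a scalar they satisfy a single linear relation, and its
coefficients are all positive.

Each $a_i(\mu)$ is a nonnegative integer. If $\beta_i\in\Phi^+$, then
$a_i(\mu)>0$ by the choice of $A$. If $\beta_i\in\Phi^+\setminus\Phi_I$, then
\eqref{eq:adm} gives $a_i(\mu)\geq h$. So the set $\Gamma=\{i\mid a_i(\mu)<h\}$
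satisfies
\[
\beta_i\notin\Phi^+\setminus\Phi_I\qquad\text{for all }i\in\Gamma .
\]
Let $\omega$ be a linear form which is zero on $\Phi_I$ and positive on
$\Phi^+\setminus\Phi_I$. Then $\omega(\beta_i)\leq0$ for $i\in\Gamma$. Since
$\omega\neq0$, the linear relation shows that $\Gamma$ omits some index. Hence
the $\beta_i$ with $i\in\Gamma$ are linearly independent, and the reflections in
the corresponding walls generate a finite group $W_\Gamma$. We can therefore
choose a generic $\xi_0$ close to $-\omega$ which is negative on
$\Phi^+\setminus\Phi_I$ and has $\xi_0(\beta_i)>0$ for all $i\in\Gamma$.

Let $\Sigma$ be the set of positive affine roots that are not combinations of the
$a_i$ with $i\in\Gamma$. Let $\mathcal R\subseteq\mathbb E$ be the set on which
every $a\in\Sigma$ is positive. The group $W_\Gamma$ permutes $\Sigma$, so it
preserves $\mathcal R$. Each $a\in\Sigma$ has $a(\mu)\geq h$, so
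$\mu+\Pi\subseteq\mathcal R$.

Now let $\eta_1=z\eta_2$ with $\eta_1,\eta_2\in\mu+\Pi$. Choose
$z_1,z_2\in W_\Gamma$ with $a_i(z_j\eta_j)\geq0$ for all $i\in\Gamma$. The points
$z_j\eta_j$ lie in $\mathcal R$, hence in $\overline A$. They are
$W_p$-conjugate, so they are equal. Their stabilizer in $W_p$ is generated by the
reflections in the walls of $A$ that contain them \cite[\S4.8]{Hum}, and these
walls have indices in $\Gamma$. Thus $z_1zz_2^{-1}\in W_\Gamma$, and so
$z\in W_\Gamma$. As $\mu\in\overline A$, it follows that $\mu-z\mu$ is a
nonnegative combination of the $\beta_i$ with $i\in\Gamma$. This proves the
lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} Put $M=\hwl$, $\mu=\lambda+\rho$,
$\Psi=\Phi_{\lambda,p}\cap\Phi_I$ and $m=|\Psi^+|=|\Phi_J^+|$.

We first note that
\begin{equation}\label{eq:stab}
\{y\in W_I\mid y\mu-\mu\in p\mathbb Z\Phi\}=W(\Psi).
\end{equation}
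Indeed, the stabilizer of $\mu$ in $W_p$ is generated by reflections, so the left
side is $W_I\cap W(\Phi_{\lambda,p})$. This is the stabilizer in
$W(\Phi_{\lambda,p})$ of the sum of the fundamental weights not indexed by $I$.
It is therefore generated by the reflections that it contains
\cite[\S1.12]{Hum}, which are those in the roots of $\Psi$.

Fix $v\leq w$. We claim that some $e^\tau$ occurring in $K_{w,v}$ has the
following property. If $e^\gamma$ occurs in $K_{w,v'}$, then
\begin{equation}\label{eq:claim}
\gamma+v'\mu\equiv\tau+v\mu \pmod{p\mathbb Z\Phi}
\quad\Longleftrightarrow\quad \gamma=\tau\text{ and }v'\in vW(\Psi).
\end{equation}
The implication $\Leftarrow$ holds for any $\tau$ by \eqref{eq:stab}. If
$I=\Delta$, then every $K_{w,v'}$ equals $1$, and the converse is also
\eqref{eq:stab}.

Suppose that $I\neq\Delta$. Take $\xi_0$ from Lemma~\ref{lem:alcove} and put
$\xi=\xi_0\circ v^{-1}$. Let $\tau$ be the weight of $K_{w,v}$ on which $\xi$ is
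largest. Since $\xi_0$ is negative on $\Phi^+\setminus\Phi_I$, it is negative on
$y_1\Phi^+$ for some $y_1\in W_I$. So Proposition~\ref{prop:key} applies to $\xi$
and $vy_1\leq w$, and $K_{w,vy_1}=K_{w,v}$. It gives
\begin{equation}\label{eq:ineq}
\xi(\tau-\gamma)\geq0,\qquad\text{with strict inequality if }v'\notin vW_I .
\end{equation}
Assume the congruence in \eqref{eq:claim}. Add $\rho$ to both sides and apply
$v^{-1}$. We find $z\in W_p$, with linear part $y=v^{-1}v'$, such that
\[
z\bigl(\mu+v'^{-1}(\rho+\gamma)\bigr)=\mu+v^{-1}(\rho+\tau).
\]
By Lemma~\ref{lem:rec}(c), $z(\mu+\Pi)$ meets $\mu+\Pi$. The same equation gives
$z\mu-\mu=v^{-1}(\tau-\gamma)$, so $\xi_0(z\mu-\mu)\geq0$ by \eqref{eq:ineq}.
Lemma~\ref{lem:alcove} forces $z\mu=\mu$, and thus $\gamma=\tau$. Then $y\in W_I$
by \eqref{eq:ineq}, and $y\in W(\Psi)$ by \eqref{eq:stab}. This proves the claim.

Let $c$ be the coset of $\rho+\tau+v\mu$. For $y\in W(\Psi)$ we have
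$K_{w,vy}=K_{w,v}$. So \eqref{eq:char} and \eqref{eq:claim} give
\[
\kappa_c(M)=b\,e^{\rho+\tau}\sum_{y\in W(\Psi)}(-1)^{\ell(y)}e^{vy\mu}
\]
for a nonzero integer $b$. Let $\rho_\Psi$ be half the sum of the roots in
$\Psi^+$. By Weyl's character and dimension formulas for $\Psi$, the lowest term
of this power series is
\[
[\kappa_c(M)]_m=b\prod_{\beta\in\Psi^+}
\frac{(\mu,\beta^\vee)}{(\rho_\Psi,\beta^\vee)}\cdot v\delta_\Psi .
\]
The scalar is nonzero because $\lambda$ is dominant.

By Propositions~\ref{prop:upper} and \ref{prop:orb}(a), $\V_{B_1}(M)$ is
contained in $\Y_J(w)$, which has pure codimension $m$ in $\uu$. Let
$\mathcal C$ be the set of components of $\Y_J(w)$ that lie in $\V_{B_1}(M)$. By
Proposition~\ref{prop:mdeg}, the span of the $q_Z$ with $Z\in\mathcal C$ contains
$v\delta_\Psi$ for every $v\leq w$. Now $\delta_\Psi=\pm y\delta_J$ for some
$y\in W_I$, and $\{v\mid v\leq w\}$ is stable under right multiplication by
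$W_I$. So the span contains $v\delta_J$ for every $v\leq w$. By
Proposition~\ref{prop:orb}(c) it contains the multidegree of every component of
$\Y_J(w)$. By Proposition~\ref{prop:orb}(b), every component belongs to
$\mathcal C$. \qed

\subsection{Consequences} Recall that the orbital varieties of a nilpotent orbit
$\mathcal O$ are the components of $\mathcal O\cap\uu$. They all have dimension
$\frac12\dim\mathcal O$ \cite{Sp}. Jones and Nakano asked whether supports of
Demazure modules are unions of their closures \cite[\S5.1]{JN}. For admissible
weights, the formula shows which ones occur.

\begin{cor}
Keep the hypotheses of Theorem~\ref{thm:main}, and put $\V=\V_{B_1}(\hwl)$.
\begin{enumerate}
\item[(a)] The complexity of $\hwl$ over $B_1$ is
$|\Phi^+|-|\Phi_{\lambda,p}\cap\Phi_I^+|$, and $G\cdot\V=G\cdot\uu_J$.
\item[(b)] The components of $\V$ are those sets
$\overline{B\cdot(\uu\cap v\uu_J)}$, $v\leq w$, which meet the dense orbit of
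$G\cdot\uu_J$. They are closures of orbital varieties of that orbit, and their
number is the dimension of the span of the $v\delta_J$ with $v\leq w$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from $\uu_J\subseteq\V\subseteq G\cdot\uu_J$ and
$\dim\V=\dim\uu_J$. The dense orbit of $G\cdot\uu_J$ meets $\uu$ in pure
dimension $\dim\uu_J$, and the finitely many other orbits meet it in smaller
dimension. So (b) follows from Proposition~\ref{prop:orb}.
\end{proof}

\begin{cor}
Let $p\geq h$, and let $\lambda=(p-1)\rho+p\nu$ with $\nu$ dominant. Then for
every $w\in W$,
\[
\V_{B_1}(\hwl)=\uu\cap\bigl(\overline{BwB}\cdot\uu_{I(w)}\bigr).
\]
\end{cor}

\begin{example}
Let $\lambda=(p-1)\rho$. In type $A_2$, with $\Delta=\{\alpha,\beta\}$ and
$w=s_\alpha s_\beta$, the support is
$\uu_\beta\cup B\cdot(\uu\cap s_\alpha\uu_\beta)=\uu_\beta\cup\uu_\alpha$. This
agrees with \cite[Table 1]{JN}.

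For $G=SL(4)$ and $w=s_2s_1s_3$ we have $J=I=\{\alpha_1,\alpha_3\}$. The
polynomials $v\delta_J$ span the plane with basis $\alpha_1\alpha_3$ and
$(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)$. So the support consists of both
components of $\{x\in\uu\mid x^2=0\}$. One is the subspace $x_{21}=x_{43}=0$. The
other is the quadric cone $x_{32}=x_{42}x_{21}+x_{43}x_{31}=0$.
\end{example}

\begin{rem}
In \cite[Theorem 4.1.1]{JN} the $G$-saturation of the support is stated to
decrease along the Bruhat order. The proof given there establishes this for the
left weak order, and that restriction is needed. Take $G=SL(3)$, $p\geq3$ and
$\lambda=(p-1,p-2)$. Then $H^0(s_\alpha,\lambda)$ has support $\uu_\alpha$, while
$H^0(s_\alpha s_\beta,\lambda)$ has dimension $(p-1)(3p-2)/2$ and hence has
support $\uu$. We have not used that theorem.
\end{rem}

\section{Weights just above a wall}

\subsection{Proof of Theorem~\ref{thm:strip}} Let $x$ be the sum of the negative
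simple root vectors. Its $B$-orbit is dense in $\uu$, so a support variety equals
$\uu$ if and only if it contains $x$. The only point $gB$ with
$g^{-1}x\in\operatorname{Lie}B$ is the base point. By Lemma~\ref{lem:loc} and
\eqref{eq:ss}, the Tate cohomology of $R\Gamma(X(w),\LL(\eta))$ is therefore that
of the stalk of $\LL(\eta)|_{X(w)}$ at the base point, for every weight $\eta$.
The bundle $\LL(p\nu)$ is locally generated by the $p$th power of a section of
$\LL(\nu)$, and $x$ kills such a power. Writing
$C=R\Gamma(X(w),\LL(\lambda_0))$, we conclude that
\[
\hat H^\bullet(x,\hwl)\cong\hat H^\bullet(x,C).
\]
This proves (a).

For (b), represent $C$ by a bounded complex of finite-dimensional $B$-modules.
Every such module embeds in its tensor product with
$\operatorname{St}\otimes(p-1)\rho$, which is injective over $U_1$. Resolving $C$
by such modules and truncating, we obtain a finite-dimensional $B$-module $M$
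which, up to a shift, has the same Tate cohomology as $C$ and the same
$U_1$-cohomology in large degrees. By \S\ref{ss:supp}, it is enough to show that
$H^\bullet(U_1,C)$ has the same rate of growth as $R$.

The complex $C$ is obtained from $\lambda_0$ by applying the functors
$R\ind_B^{P_\alpha}$ along a reduced word for $w$ \cite[II.14]{Jan}. The weights
of $R^\bullet\ind_B^{P_\alpha}\eta$ lie between $\eta$ and $s_\alpha\eta$. So all
weights of $H^\bullet(C)$ lie in the convex hull of $W\lambda_0$.

Let $\xi$ be generic and positive on $\Phi^+$. Let $\eta$ be the weight of
$H^\bullet(C)$ on which $\xi$ is least, and put $c=\eta+p\mathbb Z\Phi$. The
weight spaces of $C$ on which $\xi\leq\xi(\eta)$ form a subcomplex $C'$ of
$B$-modules. It is quasi-isomorphic to $H^\bullet(C)_\eta$ with trivial
$U$-action. Hence the part of $H^\bullet(U_1,C')$ with weights in $c$ contains a
shifted copy of $R$. It remains to show that $H^\bullet(U_1,C/C')$ has no weights
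in $c$.

Every weight of $H^\bullet(U_1,k)$ is congruent modulo $p\mathbb Z\Phi$ to a sum
$\sigma$ of distinct positive roots \cite[I.9, II.12]{Jan}. So a weight of
$H^\bullet(U_1,C/C')$ in $c$ would give
\[
\zeta=\eta'+\sigma-\eta\in p\mathbb Z\Phi,
\]
where $\eta'$ is a weight of $H^\bullet(C)$ with $\xi(\eta')>\xi(\eta)$. Then
$\xi(\zeta)>0$, so $\zeta\neq0$. For every root $\beta$ we have
\[
|(\zeta,\beta^\vee)|\leq2(p-h)+2(h-1)<2p .
\]
Thus $\zeta/p$ is conjugate to a nonzero minuscule weight. This is impossible,
because it lies in the root lattice. \qed

\subsection{Type $A$} If $G=SL(h)$ and $p\geq h^2$, then every weight has the
form $\lambda_0+p\nu$ with $|(\lambda_0,\beta^\vee)|\leq p-h$ for all $\beta$.
Indeed, the residues modulo $p$ of its $h$ coordinates leave a gap of length at
least $p/h\geq h$. In this case Theorem~\ref{thm:strip} characterizes the
Demazure modules with support $\uu$ for all $w$ and all dominant weights.

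For $G=SL(3)$, $p\geq3$ and $w=s_\alpha s_\beta$, the calculation in
\cite[\S6]{JN} shows that the formula of Theorem~\ref{thm:main} fails exactly
when $\lambda$ is congruent to $(-1,0)$ or $(0,-2)$ modulo $p$. The line bundles
for these two weights have no cohomology on $X(w)$. Our final example extends the
first of them to every rank.

\begin{example}\label{ex:sharp}
Let $G=SL(n+1)$ with $n\geq2$, and let $p\geq h=n+1$. Take $w=s_n\cdots s_2s_1$
and $\lambda=(p-1)\rho+r\varpi_1$, where $\varpi_1$ is the first fundamental
weight and $1\leq r\leq h-2$. Every $(\lambda+\rho,\beta^\vee)$ with
$\beta\in\Phi^+$ is congruent to $0$ or $r$. Here $I(w)=\{\alpha_1\}$ and
$J=\emptyset$, so $\Y_J(w)=\uu$.

Put $\lambda_0=-\rho+r\varpi_1$ and
$C_i=R\ind_B^{P_{\alpha_i}}\cdots R\ind_B^{P_{\alpha_1}}\lambda_0$. By induction
on $i\leq r$, every weight $\eta$ of the cohomology of $C_i$ satisfies
\[
-1\leq(\eta,\alpha_{i+1}^\vee)\leq r-1-i,\qquad
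(\eta,\alpha_j^\vee)=-1\quad\text{for }j>i+1 .
\]
For $i=r$ this gives $(\eta,\alpha_{r+1}^\vee)=-1$, so $C_{r+1}=0$. Since
$r+1\leq n$, the bundle $\LL(\lambda_0)$ has no cohomology on $X(w)$. By
Theorem~\ref{thm:strip}(a), $\V_{B_1}(\hwl)\neq\Y_J(w)$. Thus none of the
residues $1,\dots,h-2$ can be removed from \eqref{eq:adm}.
\end{example}

\end{document}
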